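\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{The threshold for non-trivial $d$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Neill and Verstra\"ete proved the conjecture of Hilton and Milner that, for large $n$, one of two explicit families is the largest non-trivial $d$-wise intersecting family of $k$-element subsets of $[n]$. Balogh and Linz showed that $n>(1+d/2)(k-d+2)$ is enough. We prove the conjecture for all $k>d\ge3$ and $n\ge 2k-d+2$. For every fixed $d\geq 3$ we also find the true threshold up to an error $O(\sqrt k)$: it is $rk/(r-1)$, where $r\geq 2$ is the least integer with $(r/(r-1))^r>1+d/r$. The main step is to determine the supremum of the $p$-biased measures of non-trivial $d$-wise intersecting families, for all $d$ and all $p$.
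\end{abstract}

\section{Introduction}

By the Erd\H{o}s-Ko-Rado Theorem~\cite{EKR}, an intersecting family of $k$-element subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members when $n\ge2k$. Hilton and Milner~\cite{HM} found the largest such family that is \textit{non-trivial}, meaning that no element lies in all of its members. They also considered \textit{$d$-wise intersecting} families, in which any $d$ members have a common element. (We allow repeated members, which makes no difference for families of size at least $d$.) Their conjecture was that, for large $n$, the largest non-trivial example is one of
\begin{eqnarray*}
\A(k,d)&=&\{A\in\textstyle{\binom{[n]}{k}}:|A\cap[d+1]|\ge d\},\\
\HM(k,d)&=&\{A\in\textstyle{\binom{[n]}{k}}:[d-1]\subset A,\ A\cap[d,k+1]\ne\emptyset\}\cup\{[k+1]\setminus\{i\}:i\in[d-1]\}.
\end{eqnarray*}
In other words, every non-trivial $d$-wise intersecting $\F\subset\binom{[n]}{k}$ should satisfy
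\begin{equation}\label{eq:HM}
|\F|\le\max\{|\A(k,d)|,|\HM(k,d)|\}.
\end{equation}
O'Neill and Verstra\"ete~\cite{OV} proved this, with a stability theorem, for $n$ doubly exponential in $k$. They conjectured that $n\ge dk/(d-1)$ suffices. Balogh and Linz~\cite{BL} and Tokushige~\cite{T1} gave counterexamples, and Balogh and Linz deduced the following range from the theorems of Ahlswede and Khachatrian~\cite{AK1,AK2}.

\begin{thm}[Balogh-Linz]\label{thm:BL}
If $2\le d<k$ and $n>(1+d/2)(k-d+2)$, then \eqref{eq:HM} holds, with equality only if $\F$ is isomorphic to $\A(k,d)$ or $\HM(k,d)$.
\end{thm}

Below this range, Tokushige~\cite{T2} proved \eqref{eq:HM} for $d=3$ when $2/5+\epsilon<k/n<1/2-\epsilon$ and $n$ is large, and Frankl and Wang~\cite{FW} proved it in a certain range with $n$ close to $2k$. Zhang and Feng~\cite{ZF} described further large maximal families.

In this paper we locate the point at which \eqref{eq:HM} starts to hold. For $d\ge3$, let $r=r(d)$ be the least integer $r\ge2$ such that
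\[ \Bigl(\frac{r}{r-1}\Bigr)^r>1+\frac dr. \]
Thus $r=2$ for $d=3,4,5$, $r=3$ for $d=6,7$, and $r=4$ for $d=8$. In general $r\le d-1$ and $r=d/(e-1)+O(1)$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $3\le d<k$, and let $\F\subset\binom{[n]}{k}$ be non-trivial and $d$-wise intersecting. Then \eqref{eq:HM} holds, with equality only if $\F$ is isomorphic to $\A(k,d)$ or $\HM(k,d)$, in each of these cases:
\begin{itemize}
\item[\textup{(i)}] $n\ge2k-d+2$;
\item[\textup{(ii)}] $n\ge rk/(r-1)$ and $k\ge k_0(d)$.
\end{itemize}
On the other hand, there is $C=C(d)$ such that for all large $k$, some such family violates \eqref{eq:HM} when $n=\lfloor rk/(r-1)-C\sqrt k\rfloor$.
\end{thm}

So for large $k$ the coefficient $1+d/2$ in Theorem~\ref{thm:BL} is replaced by the optimal coefficient $r/(r-1)=1+(e-1)/d+O(1/d^2)$.

Part (ii) rests on the solution of the corresponding weighted problem. Throughout, $0<p<1$, $q=1-p$, and \textit{$s$ is the largest integer with $sq<1$}. Let $M_d(p)$ be the supremum of $\sum_{F\in\F}p^{|F|}q^{n-|F|}$ over all $n$ and all non-trivial $d$-wise intersecting $\F\subset2^{[n]}$. Brace and Daykin~\cite{BD} determined $M_d(1/2)$. Frankl and Tokushige~\cite{FT} and Tokushige~\cite{T0} extended their bound to $p$ near $1/2$ for $d\ge8$, and the same extension was conjectured in~\cite{T0} for $d=6,7$. Tokushige~\cite{T1} determined $M_3(p)$ for all $p$. For $p>1-1/d$ the sets of size greater than $(1-1/d)n$ show that $M_d(p)=1$. We settle all other cases.

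\begin{thm}\label{thm:measure}
For all $d\ge2$ and $0<p\le1-1/d$,
\[ M_d(p)=\max\{p^d(1+dq),\ p^{d-s}\}. \]
\end{thm}

This also gives the asymptotic answer to the uniform problem where \eqref{eq:HM} fails.

\begin{thm}\label{thm:asymp}
Fix $d\ge3$ and $0<p<1-1/d$ such that $1/q$ is not an integer. Let $n\to\infty$ with $k/n\to p$. Then the largest non-trivial $d$-wise intersecting family in $\binom{[n]}{k}$ has size $(M_d(p)+o(1))\binom nk$. If $1+dq>p^{-s}$, then for large $n$ the only extremal families are the copies of $\A(k,d)$.
\end{thm}

Section~\ref{sec:prelim} collects basic facts and some inequalities. In Section~\ref{sec:chain} we introduce a method based on chains of complexes and use it to prove Theorem~\ref{thm:measure} and a stability version. Theorems~\ref{thm:main} and~\ref{thm:asymp} are proved in Section~\ref{sec:proof}. We write $m=n-k$ and $\zeta=q/p$, and we abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

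\section{Preliminaries}\label{sec:prelim}

We begin by passing to complements, and then record the estimates needed in Section~\ref{sec:chain}.

\subsection{Basic Properties}

A \textit{complex} is a non-empty family closed under taking subsets. It is \textit{shifted} if replacing an element of a member by a larger element of the ground set, not already in that member, always gives a member. Complexes $\LL_1,\dots,\LL_D$ \textit{cover} a set $U$ if there is a partition $U=X_1\cup\dots\cup X_D$ with $X_i\in\LL_i$; empty parts are allowed. A complex $\K$ on $V$ is \textit{admissible} if it contains all singletons and $d$ copies of $\K$ do not cover $V$.

If $\F$ is non-trivial and $d$-wise intersecting, the complements of its members generate an admissible complex. The complements of the members of $\A(k,d)$ form $\C([d+1])$, where
\[ \C(K)=\{G\in\textstyle{\binom{[n]}{m}}:|G\cap K|\le1\}. \]
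The usual shifting operations (see~\cite{F87}) preserve admissibility and the number of members of each size, and finitely many of them produce a shifted complex. The next lemma, of a standard type, lets us undo them.

\begin{lemma}\label{lem:unshift}
Let $3\le d<k$, $m\ge2$ and $(d-1)(m-1)\ge n-d-1$. If shifting turns the family $\G$ of $m$-sets of an admissible complex into $\C(K)$ with $|K|=d+1$, then $\G$ is isomorphic to $\C(K)$.
\end{lemma}

\begin{proof}
It is enough to treat one operation, acting on elements $a$ and $b$. It preserves the number of members in each orbit of the transposition $(a\,b)$. So $\G=\C(K)$ unless $K$ contains exactly one of the two elements, say $a$.

Let $R=[n]\setminus(K+b)$. For $v\in K-a$ and $Y\in\binom{R}{m-2}$, exactly one of $Y+v+a$ and $Y+v+b$ is in $\G$, and on all other orbits $\G$ agrees with $\C(K)$. If the choice is always the same, then $\G$ is $\C(K)$ or $\C(K-a+b)$. Otherwise $\G$ contains sets $Y+v+a$ and $Y'+v'+b$ with $v\ne v'$. It also contains $Z+v''$ for all $Z\in\binom{R}{m-1}$ and $v''\in K-a$. Since $m-1\le|R|\le m-2+(d-2)(m-1)$, some $d-2$ of the latter sets complete a cover of $[n]$, a contradiction.
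\end{proof}

We will use Frankl's theorem~\cite{F76} in the following complementary form. For $\sigma=2$ it is the Erd\H{o}s-Ko-Rado Theorem.

\begin{lemma}\label{lem:frankl}\textup{\cite{F76}}
Let $\sigma\ge2$ and $m<N\le\sigma m$. If no $\sigma$ members of $\G\subset\binom{[N]}{m}$ have union $[N]$, then $|\G|\le\binom{N-1}{m}$.
\end{lemma}

Our lower bounds use a construction of Tokushige~\cite{T1}. For $1\le\sigma<d$, $j=d-\sigma$ and $d<N\le n$, put
\[ \T(\sigma,N)=\{F\subset[n]:[j]\subset F,\ |[j+1,N]\setminus F|<(N-j)/\sigma\}\cup\{[N]-i:i\in[j]\}. \]
Any $d$ members either share an element of $[j]$, or include all $j$ sets of the second kind. In the latter case the other $\sigma$ members share an element of $[j+1,N]$. So $\T(\sigma,N)$ is $d$-wise intersecting. It is non-trivial because it contains $[N]-i$ for every $i\in[N]$.

\subsection{Some Inequalities}

Since $(s+1)q\ge1$, we have $s\zeta\ge1$. We also use $p^{-i}=(1+\zeta)^i\ge1+i\zeta$ freely.

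\begin{lemma}\label{lem:two}
Let $\tau\ge0$ and $t\ge1$ be integers with $u=\tau q<1$ and $tq\le1$. Then
\begin{eqnarray}
p^{-\tau}&\le&1+\frac{2u}{2-q-u},\label{eq:P}\\
t(t-1)q^2&\le&p^{-s}(p^t-1+tq).\label{eq:Q}
\end{eqnarray}
\end{lemma}

\begin{proof}
The cases $\tau=0$ and $t=1$ are trivial. The series $p^{-\tau}-1=\sum_{i\ge1}\binom{\tau+i-1}{i}q^i$ has first term $u$, and the ratio of consecutive terms is at most $(u+q)/2$. This gives \eqref{eq:P}. For real $t\geq 2$, Taylor's formula gives
\[ \frac{p^t-1+tq}{t(t-1)q^2}=\int_0^1(1-x)(1-xq)^{t-2}\,dx. \]
This decreases in $t$, and at $t=1/q$ it equals $p^{1/q-1}\ge p^s$.
\end{proof}

\begin{lemma}\label{lem:num}
Let $0\le\tau<D$ be integers, let $c=\max\{q,1/D\}$, and suppose $x=\tau c<1$. Let $E\ge\max\{p^{-s},1+Dq\}$ and $b_i=E-1-iq$. If $0\le\xi\le1$,
\[ \phi\le\min\{1,\ p^\tau(E-b_\tau\xi)\}\quad\text{and}\quad\gamma=\max\{1-x-c,\ (1-x)p^{\tau+1}\xi\}, \]
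then
\begin{equation}\label{eq:num}
x\phi+1-x+\gamma(D-\tau)\zeta+b_Dp^\tau\xi\le Ep^\tau.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\tau q$ and $\lambda=Dq$. Then $x=u/\min\{\lambda,1\}$, $(D-\tau)\zeta=(\lambda-u)/p$ and $\tau\le s$. We check \eqref{eq:num} for each of the two expressions in $\gamma$. After replacing $\phi$ by $p^\tau(E-b_\tau\xi)$, the left side is affine in $\xi$, so only $\xi=0$ and $\xi=1$ matter.

\medskip
First take $\gamma=(1-x)p^{\tau+1}\xi$. For $\xi=0$ we need $Ep^\tau\ge1$, which is true. For $\xi=1$ we need
\[ (1-x)(p^{-\tau}-1-2u)\le x\lambda-u. \]
The right side is non-negative, and \eqref{eq:P} gives $p^{-\tau}-1-2u\le2u(u+q-1)/(2-q-u)$. So we may assume $u+q>1$. Then $\lambda\ge u+q>1$, $x=u\ge q$ and $2(1-u)\le2-q-u$. The left side is therefore at most $u(u+q-1)\le u(\lambda-1)$, as required.

\medskip
Now take $\gamma=1-x-c$, which we may assume is positive. Regard $\lambda$ as a real variable, with $c=q/\min\{\lambda,1\}$ and $b_D=E-1-\lambda$.

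If $\lambda\le1$, then $1-x+\gamma(\lambda-u)/p=(1-x)h$, where $h=2-(1-\lambda+u)/p$. For $\xi=0$ we need $h\le Ep^\tau$, and indeed
\[ h\le2-\tau\zeta\le1+(s-\tau)\zeta\le p^{\tau-s}. \]
For $\xi=1$ we need $p^{-\tau}h\le1+\lambda+u$. The left side grows faster in $\lambda$, so we may take $\lambda=1$. By \eqref{eq:P} it suffices that $(2-q+u)(2-u/p)\le(2+u)(2-q-u)$. Here the right side exceeds the left by $uq\zeta+u^2\zeta\ge0$.

On the interval $1\le\lambda\le E-1$ we have $x=u$ and $c=q$, and the left side of \eqref{eq:num} is affine in $\lambda$. We have just handled $\lambda=1$. At $\lambda=E-1$ we use $\phi\le1$ instead. With $t=\tau+1$, the inequality becomes $t(t-1)q^2\le E(p^t-1+tq)$, which follows from \eqref{eq:Q}.
\end{proof}

\section{The chain method}\label{sec:chain}

The idea is to build a cover greedily, assigning the elements one at a time, starting from the largest, to the part where they cost least. This is a derandomized form of the random partitions that are often used for $d$-wise intersecting families; see~\cite{CLL,WF} for recent examples. The parts soon obey different constraints, so we prove a statement about nested sequences of complexes.

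\subsection{A Bound for Tight Chains}

Let $\mu_V(\LL)$ be the probability that a random subset of $V$, containing each element independently with probability $q$, belongs to $\LL$. For a complex $\LL$ and $U\subset V$ we have $\mu_V(\LL)\le\mu_U(\LL)$. We say that $\LL$ \textit{misses} $V$ if it contains no non-empty subset of $V$.

A \textit{chain} of length $D$ is a sequence $\LL=(\LL_1,\dots,\LL_D)$ of shifted complexes with $\LL_1\subset\dots\subset\LL_D$. Let $v=\max V$. The chain is \textit{tight on $V$} if it covers $V-v$, does not cover $V$, and $\{v\}\in\LL_1$. In that case all parts of a cover of $V-v$ are non-empty, so $|V|\ge D+1$. Define
\[ c=\max\{q,1/D\},\qquad w_i=\min\{ic,1\}-\min\{(i-1)c,1\},\qquad\Phi_V(\LL)=\sum_{i=1}^Dw_i\,\mu_V(\LL_i). \]
Thus a total weight of $1$ is placed on the smallest complexes, at most $c$ on each. By convention, the chain of length $0$ is tight on any one-element set and has $\Phi=1$. For $0\le t\le D$ we have
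\begin{equation}\label{eq:split}
\sum_{i>t}w_i\,\mu_V(\LL_i)\le\max\{1-tc,0\}\,\Phi_V(\LL_{t+1},\dots,\LL_D).
\end{equation}
Indeed, if $tc<1$, then the normalized weights on the left have the cap $c/(1-tc)\ge\max\{q,1/(D-t)\}$, and raising the cap moves weight to smaller complexes.

\medskip
We now describe the basic \textit{step}. Let $\LL$ be tight on $[y]$, with $D\ge1$, and put
\[ \PP_i=\{X\subset[y-1]:X\in\LL_i\},\qquad\Q_i=\{X\subset[y-1]:X+y\in\LL_i\},\qquad\Delta_i=\mu_{[y-1]}(\PP_i\setminus\Q_i). \]
Among the indices with $w_i>0$, let $g$ be the smallest one that minimizes $\Delta_i$. With $\PP_0=\emptyset$, define
\[ \LL'_i=\PP_{i-1}\cup(\PP_i\cap\Q_g)\quad\text{for }i\le g,\qquad\LL'_i=\PP_i\quad\text{for }i>g. \]
Then $\PP_{i-1}\subset\LL'_i\subset\PP_i$, so $\LL'$ is a chain on $[y-1]$.

\begin{lemma}\label{lem:step}
The chain $\LL'$ does not cover $[y-1]$. With $\Delta=\sum_iw_i\Delta_i$, we have
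\[ \Phi_{[y-1]}(\LL')\ge\Phi_{[y]}(\LL)-(c-q)\Delta. \]
\end{lemma}

\begin{proof}
Suppose that sets $Y_i\in\LL'_i$ partition $[y-1]$. Let $l\le g$ be the largest index with $Y_l\in\Q_g$; it exists since $Y_1\in\Q_g$. Then $Y_l+y\in\LL_g$, and $Y_i\in\LL_{i-1}$ for $l<i\le g$. So $\LL$ covers $[y]$, a contradiction.

Put $a=\sum_iw_i\mu_{[y-1]}(\PP_i)$, so that $\Phi_{[y]}(\LL)=a-q\Delta$. The families $\PP_i\setminus\LL'_i$ partition $\PP_g\setminus\Q_g$. Hence $\Phi_{[y-1]}(\LL')\ge a-c\Delta_g\ge a-c\Delta$.
\end{proof}

\begin{prop}\label{prop:chain}
Let $E\ge\max\{p^{-s},1+Dq\}$ and $b_i=E-1-iq$. If a chain $\LL$ of length $D$ is tight on a set $V$ of size $y$, then
\[ \Phi_V(\LL)\le Ep^D-b_Dp^{y-1}. \]
\end{prop}

\begin{proof}
We fix $E$ and use induction on $y$. For $D=0$ we have $y=1$ and equality holds. So let $D\ge1$ and $V=[y]$. Suppose there is a counterexample, and take one that is maximal under adding sets to its complexes. Perform the step, and write $\Phi=\Phi_{[y]}(\LL)$ and $\Phi'=\Phi_{[y-1]}(\LL')$.

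\medskip
\noindent\textit{The step preserves the violation.} We claim that
\begin{equation}\label{eq:viol}
\Phi'>Ep^D-b_Dp^{y-2}.
\end{equation}
If $c=q$, this follows from Lemma~\ref{lem:step} and $b_D\ge0$. Otherwise $c=1/D$ and $D\le s$. Put $B=b_Dp^{y-1}$ and $\kappa=Ep^D-1$, so that $\kappa\ge(s-D)\zeta\ge\max\{0,1-D\zeta\}$. Since $\Phi\le1-q\Delta$ and $\LL$ is a counterexample, $B>\kappa+q\Delta$. By Lemma~\ref{lem:step} we need $(c-q)\Delta\le\zeta B$, and for this it suffices that
\[ (1-D\zeta)\Delta\le D\zeta\kappa. \]
This is clear if $D\zeta\ge1$. If not, then $(D+1)q<1$, and it is enough to show $\Delta\le D\zeta$. As $\emptyset\in\Q_i$ for all $i$, we have $\Delta\le1-p^{y-1}$. Hence $b_D(1-\Delta)\ge B>\kappa+q\Delta$, and
\[ \Delta<\frac{b_D-\kappa}{b_D+q}=\frac{E(1-p^D)-Dq}{E-p-Dq}\le D\zeta. \]
The last inequality rearranges to $D^2q^2\le E(p^{D+1}-1+(D+1)q)$, which follows from \eqref{eq:Q}. This proves \eqref{eq:viol}.

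\medskip
\noindent\textit{Two smaller tight chains.} Let $[z]$ be the shortest initial segment not covered by $\LL'$, so $1\le z\le y-1$. Let $\LL'_1,\dots,\LL'_t$ be the complexes of $\LL'$ that miss $[z]$. Then $\M=(\LL'_{t+1},\dots,\LL'_D)$ is tight on $[z]$, and $z\ge D-t+1$. If $t=0$, induction gives $\Phi'\le\Phi_{[z]}(\M)\le Ep^D-b_Dp^{z-1}$, contrary to \eqref{eq:viol}. So $\tau=t-1\ge0$. Put
\[ \eta=p^{z-(D-\tau)}\in(0,1],\qquad\psi=\Phi_{[z]}(\M)-p^z\ge0. \]
The induction hypothesis for $\M$ says that
\begin{equation}\label{eq:psi}
\psi\le p^{D-\tau-1}\bigl(E(1-\eta)+(D-\tau)q\eta\bigr).
\end{equation}

For $i\le\tau$ we have $\PP_i\subset\LL'_t$. So $\LL_1,\dots,\LL_\tau$ miss $[z]$, and their members lie in $W=[z+1,y]$. Fix a partition of $[y-1]$ into sets $X_i\in\LL_i$, and let
\[ U=X_1\cup\dots\cup X_\tau+y\subset W. \]
The chain $(\LL_1,\dots,\LL_\tau)$ is tight on $U$, since a cover of $U$ would extend to a cover of $[y]$. Put $\phi=\Phi_U(\LL_1,\dots,\LL_\tau)$ and $\xi=p^{|U|-1-\tau}\in(0,1]$. By induction, $\phi\le p^\tau(E-b_\tau\xi)$.

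If $\tau c\ge1$, then $c=q$ and $\Phi\le p^z\phi\le Ep^{z+\tau}-b_\tau p^{z+|U|-1}\le Ep^D-b_Dp^{y-1}$, a contradiction. So $x=\tau c<1$, and $\phi$ is the plain average of the $\mu_U(\LL_i)$, $i\le\tau$, when $\tau\geq 1$. Define
\[ \gamma=\max\{1-x-c,\ (1-x)p^{|U|}\},\qquad\Psi=p^z(x\phi+1-x)+\gamma\psi. \]
We claim that
\begin{equation}\label{eq:Psi}
\Psi+b_Dp^{z+|U|-1}\le Ep^D.
\end{equation}
Insert \eqref{eq:psi} and divide by $p^{D-\tau}$. The resulting inequality is affine in $\eta$. At $\eta=0$ it reads $\gamma\le p^{\tau+1}$, which holds because $1-tq\le p^t$ and $|U|\ge\tau+1$. At $\eta=1$ it is Lemma~\ref{lem:num}. We now consider two cases.

\medskip
\noindent\textit{Case 1: $U\ne W$.} Pick $v\in W\setminus U$. For $i\le\tau$, shiftedness gives
\[ \mu_{[y-1]}(\LL'_i)\le p^z\mu_{U-y+v}(\LL_i)\le p^z\mu_U(\LL_i). \]
Also $\mu_{[y-1]}(\LL'_t)\le p^z$. Together with \eqref{eq:split}, these give $\Phi'\le\Psi$. Since $z+|U|\le y-1$, inequality \eqref{eq:Psi} contradicts \eqref{eq:viol}.

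\medskip
\noindent\textit{Case 2: $U=W$.} For each $i\ge t$, add to $\LL_i$ all sets $X\cup Y$ with $X\subset[z]$, $X+y\in\LL_i$ and $Y\subset W$. This gives a chain, and we check that it does not cover $[y]$. In a cover, some part with index $i\ge t$ meets $W$, because $\LL_1,\dots,\LL_\tau$ do not cover $W$. So the original $\LL_t,\dots,\LL_D$ cover $[z]+y$. With $X_1,\dots,X_\tau$ this would give a cover of $[y]$ by $\LL$. The new chain is therefore tight, and by maximality nothing was added.

Consequently, for $i\ge t$, $X\subset[z]$ and $\emptyset\ne Y\subset W$, we have $X\cup Y\in\LL_i$ if and only if $X+y\in\LL_i$. Writing $\delta_i=\mu_{[z]}(\PP_i\setminus\Q_i)$, we obtain for $i\geq t$
\[ \Delta_i=p^{|U|-1}\delta_i,\qquad\mu_{[y]}(\LL_i)=\mu_{[z]}(\LL_i)-(1-p^{|U|})\delta_i. \]

As $\emptyset\ne X_t\subset[z]$, we have $\{z\}\in\PP_t\setminus\LL'_t$. Hence $t\le g$ and $\{z\}\notin\Q_g$, so both $\Q_g$ and $\Q_t$ miss $[z]$. It follows that $\delta_t=\mu_{[z]}(\LL_t)-p^z\le\delta_g$, and the choice of $g$ forces $g=t$. Thus $\M=(\PP_{t+1},\dots,\PP_D)$, $0\le\delta_t\le\psi$, and $\delta_i\ge\delta_t$ whenever $i\ge t$ and $w_i>0$. By \eqref{eq:split},
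\[ \sum_{i\ge t}w_i\,\mu_{[y]}(\LL_i)\le(1-x)p^z+(1-x-w_t)\psi+\bigl(w_t-(1-x)(1-p^{|U|})\bigr)\delta_t. \]
Here $w_t=\min\{c,1-x\}$. Checking the extreme values $\delta_t=0$ and $\delta_t=\psi$, we see that the right side is at most $(1-x)p^z+\gamma\psi$. The terms with $i\le\tau$ contribute at most $xp^z\phi$, so $\Phi\le\Psi$. Since $z+|U|=y$, inequality \eqref{eq:Psi} shows that $\LL$ is not a counterexample.
\end{proof}

\subsection{Application to Non-trivial $d$-wise Intersecting Families}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $\K$ be a shifted admissible complex on $[n]$. The chain of $d$ copies of $\K$ is tight on the shortest initial segment $[y]$ that it does not cover. Proposition~\ref{prop:chain} gives
\begin{equation}\label{eq:adm}
\mu_{[n]}(\K)\le\mu_{[y]}(\K)\le p^d\max\{1+dq,p^{-s}\}.
\end{equation}
This is the upper bound. The family $\{F:|F\cap[d+1]|\ge d\}$ has measure $p^d(1+dq)$. Since $q<1/s$, the measure of $\T(s,n)$ tends to $p^{d-s}$ by the law of large numbers.
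\end{proof}

For exact results on uniform families we need stability. Since $p^{-s}\ge2$, we have
\begin{equation}\label{eq:sum}
\frac{p^{-s}-1}{q}=p^{-1}+\dots+p^{-s}\ge s+1.
\end{equation}
In particular, $1+dq>p^{-s}$ implies $d\ge s+2$.

\begin{lemma}\label{lem:stab}
Suppose $1+dq>p^{-s}$. There is $\epsilon=\epsilon(d,q)>0$ such that every shifted admissible complex $\K$ on $[n]$ with $\mu_{[n]}(\K)>p^d(1+dq)-\epsilon$ satisfies $|X\cap[d+1]|\le1$ for all $X\in\K$.
\end{lemma}

\begin{proof}
Let $E=1+dq$ and $\mu=\mu_{[n]}(\K)$. Fix a small $\theta>0$, to be chosen below. Define $\mu^*$ and $\Phi^*$ as before, with the same weights $w_i$, but giving the element $1$ probability $q-\theta$. Note that $|\Phi^*-\Phi|\le\theta$.

Start with $d$ copies of $\K$, and pass to the shortest uncovered initial segment. While the chain is tight on this segment, perform the step with $\mu^*$ in place of $\mu$, and pass again to the shortest uncovered segment. Here $c=q$, and the step never acts on the element $1$. So, by the proof of Lemma~\ref{lem:step}, $\Phi^*$ never decreases. The complexes of index greater than $s+1$ remain restrictions of $\K$. We end with a chain $\LL$ on some $[z]$ in which exactly $t$ complexes miss $[z]$, where $1\le t\le s+1$, and the others form a tight chain. Moreover
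\begin{equation}\label{eq:star}
\mu^*_{[n]}(\K)\le\Phi^*_{[z]}(\LL).
\end{equation}

\medskip
Let $\K_d=\{X\subset[d]:|X|\le1\}$. We claim that for some $\epsilon_0=\epsilon_0(d,q)>0$,
\begin{equation}\label{eq:gap}
\Phi_{[z]}(\LL)\le Ep^d-\epsilon_0\qquad\text{or}\qquad z=d\ \text{ and }\ \LL=(\{\emptyset\},\K_d,\dots,\K_d).
\end{equation}
If $t=s+1$, then $\Phi_{[z]}(\LL)=p^z\le p^{d-s}<Ep^d$. If $t\le s$, apply \eqref{eq:split} and Proposition~\ref{prop:chain} with the constant $E'=\max\{p^{-s},E-q\}<E$. With $\eta=p^{z-(d-t+1)}$, this gives
\[ \Phi_{[z]}(\LL)\le(1-\eta)E'p^d+\eta\Bigl(Ep^d-p^{d-t}\bigl(E(p^t-1+tq)-t(t-1)q^2\bigr)\Bigr). \]
By \eqref{eq:Q} and $E>p^{-s}$, this is bounded away from $Ep^d$ unless $t=1$ and $z=d$. There are only finitely many chains on $[d]$, so it remains to consider $\Phi_{[d]}(\LL)=Ep^d$. Then \eqref{eq:split} is an equality with $t=1$. For $2\le l\le s+1$, its right side puts strictly more weight than its left side on the indices above $l$. Hence $\LL_2=\dots=\LL_{s+2}$, and $\LL_2,\dots,\LL_d$ all equal the restriction of $\K$ to $[d]$. They do not cover $[d]$, so this restriction is $\K_d$. This proves \eqref{eq:gap}.

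\medskip
Take $\theta=\min\{q/2,\epsilon_0/4\}$ and $\epsilon\le\epsilon_0/2$. By \eqref{eq:star}, the second alternative in \eqref{eq:gap} holds. So $\K$ restricts to $\K_d$ on $[d]$, and $\Phi^*_{[d]}(\LL)=Ep^d+\theta dqp^{d-1}$. Let
\[ \NN=\{X\subset[d+1,n]:X+1\in\K\},\qquad\nu=\mu_{[d+1,n]}(\NN). \]
Then $\mu^*_{[n]}(\K)=\mu+\theta(\mu-p^{d-1}\nu)/p$, and \eqref{eq:star} yields $\nu\ge p-O(\epsilon)$. The implied constant depends only on $d$ and $q$.

By shiftedness, $X+i\in\K$ for all $X\in\NN$ and $i\in[d]$. So $d$ copies of $\NN$ do not cover $[d+1,n]$. If $\{d+1\}\in\NN$, then $\NN$ is admissible, and \eqref{eq:adm} gives $\nu\le Ep^d$. But $Ep^d<p$, because $dq>1$ implies $p^{1-d}\ge1+(d-1)\zeta>E$. For small $\epsilon$ we conclude that $\{d+1\}\notin\NN$, and so $\mu_{[d+2,n]}(\NN)\ge1-O(\epsilon)$.

Partition $[d+2,n]$ uniformly at random into $d-1$ parts. Since $1/(d-1)\le q$, all parts lie in $\NN$ with positive probability. Hence $d-1$ copies of $\K$ cover $[n]\setminus\{d,d+1\}$, and $\{d,d+1\}\notin\K$. The lemma follows by shiftedness.
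\end{proof}

We transfer these results to uniform families by approximating a large family by one that depends on few coordinates. This is in the spirit of Dinur and Friedgut~\cite{DF}. For shifted families, Frankl's random walk method~\cite{F87} gives the approximation directly.

\begin{lemma}\label{lem:transfer}
Fix $d\ge3$ and $1/d<q<1$, and let $j=d-\lfloor1/q\rfloor$. Let $n\to\infty$ with $m/n\to q$, and put $\beta=|m/n-q|+1/n$. For each $n$, let $\G$ be the family of $m$-sets of a shifted admissible complex $\K$ on $[n]$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[\textup{(a)}] Only $o(\beta)\binom nm$ members of $\G$ meet $[j]$.
\item[\textup{(b)}] $|\G|\le(M_d(p)+o(1))\binom nm$. If in addition $1+dq>p^{-s}$, $(d-1)m\ge n$ and $|\G|\ge|\A(k,d)|$, then $\G=\C([d+1])$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=d-j+1$, so that $\rho q>1$. Put $y=\lceil\beta^{-1/3}\rceil$ and $h=\lceil y^{1/3}\rceil$, and define
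\[ P=\{y+1,\ y+1+\rho,\ y+1+2\rho,\dots\}\cap[n],\qquad\J_0=\{X\subset[y]:X\cup P\in\K\}. \]
Call an $m$-set $G$ \textit{typical} if $|G\cap[y-h+1,v]|\ge|P\cap[v]|$ for all $y<v\le n$. For large $n$ the right side is at most a $1/\rho$ fraction of the length of $[y-h+1,v]$. By Hoeffding's inequality for the hypergeometric distribution~\cite{H}, the proportion of atypical $m$-sets is $e^{-\Omega(h)}=o(\beta)$. If $G\in\G$ is typical, then $G\cap[y-h]\in\J_0$ by shiftedness. So if $\{j\}\notin\J_0$, no typical member of $\G$ meets $[j]$, and (a) holds.

Suppose $\{j\}\in\J_0$, and let $\J$ be $\J_0$ together with all singletons of $[y]$. This complex is shifted. A partition of $[y]$ into $d$ members of $\J$ would have at least $d-(j-1)=\rho$ parts in $\J_0$. Adding the sets $\{v+i:v\in P\}\cap[n]$, $0\le i<\rho$, to $\rho$ of these parts would give a cover of $[n]$ by $d$ members of $\K$. So $\J$ is admissible.

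For a uniformly random $m$-set $G$, the law of $G\cap[y]$ is within total variation distance $O(y^2/n+y\beta)=o(1)$ of $\mu_{[y]}$. Hence $|\G|/\binom nm\le\mu_{[y-h]}(\J)+o(1)$. By shiftedness, the sets $X\subset[v-1]$ with $X\in\J$ and $X+v\notin\J$ form an antichain. The LYM inequality then gives $\mu_{[v-1]}(\J)-\mu_{[v]}(\J)=O(v^{-1/2})$. Summing over $y-h<v\le y$, we get
\[ |\G|\Big/\binom nm\le\mu_{[y]}(\J)+o(1). \]
The first statement of (b) now follows from \eqref{eq:adm}.

Under the additional hypotheses, Lemma~\ref{lem:stab} applies to $\J$. So every typical member of $\G$ lies in $\C([d+1])$. As $|\G|\ge|\C([d+1])|$, the family $\G$ contains all but $o(\binom nm)$ members of $\C([d+1])$. Take $(m-1)$-sets $Z_1,\dots,Z_{d-1}$ with union $[d+2,n]$, and permute $[d+2,n]$ at random. With probability $1-o(1)$, all the sets $Z_i+i$ lie in $\G$. Hence $\{d,d+1\}\notin\K$, and $\G=\C([d+1])$.
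\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We treat the three assertions in turn, and then deduce Theorem~\ref{thm:asymp}. Part (i) does not use Section~\ref{sec:chain}. Its proof is a randomized version of the generating set method of Ahlswede and Khachatrian~\cite{AK2}; see also~\cite{GMPS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The hypothesis says that $2m\ge n-d+2$, or equivalently $m-1\ge k-d+1$. By Theorem~\ref{thm:BL} we may assume $n<d(k-d+2)$. Put $f(a)=(d-1)\binom{a}{m-1}-\binom{a}{k-d+1}$. Then
\begin{equation}\label{eq:f}
|\A(k,d)|-\binom{n-d+1}{m}=f(n-d-1)>0.
\end{equation}
Let $\K$ be an admissible complex with the largest possible number of $m$-sets, and suppose that it is shifted and generated by its $m$-sets and the singletons. Let $[y]$ be the shortest initial segment not covered by $d$ copies of $\K$. It suffices to show $y=d+1$. Indeed, the $m$-sets of $\K$ then form $\C([d+1])$, and Lemma~\ref{lem:unshift} gives uniqueness.

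Suppose $y>d+1$, and put $a=n-y<n-d-1$. The elements $v<y$ with $\{v,y\}\notin\K$ form a segment $[j]$, possibly empty. No member of $\K$ contains an element of $[j]$ and another element of $[y]$. Since $[d+1]$ is covered, $j\le d-1$.

\medskip
If $j=d-1$, then $[d,y]\notin\K$, so $\K$ has at most $\binom{n-d+1}{m}+f(a)$ sets of size $m$. For $a\ge m-1$ the ratio $\binom{a}{k-d+1}/\binom{a}{m-1}$ is non-increasing in $a$. So once $f$ is positive, it is strictly increasing. Hence $f(a)<f(n-d-1)$, and \eqref{eq:f} contradicts the maximality of $\K$.

\medskip
Now let $\rho=d-j\ge2$, $T=[j+1,y-1]$ and
\[ \B=\{B\subset T:B\in\K,\ B+y\notin\K\}. \]
Each $B\in\B$ has at least two elements and, by shiftedness, is maximal among the members of $\K$ inside $[y]$. So $B$ is the trace on $[y]$ of an $m$-set of $\K$, and $q_B=(m-|B|)/(a+1)$ lies in $[0,1)$. Every partition of $[y-1]$ into $d$ members of $\K$ consists of the singletons of $[j]$ and $\rho$ members of $\B$. Call these $\rho$ sets a \textit{splitting}; at least one splitting exists.

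If $\R\subset\B$ meets every splitting, then $\{X\subset[n]:X\cap[y-1]\in\K\setminus\R\}$ is an admissible complex. Its number of $m$-sets exceeds that of $\K$ by at least
\begin{equation}\label{eq:gain}
j\binom{a}{m-2}+\sum_{B\in\B}\binom{a+1}{m-|B|}\bigl(q_B-\mathbf 1_{B\in\R}\bigr).
\end{equation}
Two members $B,B'$ of a splitting satisfy $|B|+|B'|\le y-1-j-2(\rho-2)$. Since $2m\ge n-d+2$, it follows that
\[ q_B+q_{B'}\ge\nu:=1+\frac{\rho-2}{a+1}. \]
Choose $\theta\in[0,1]$ and $v\in T$ uniformly at random. Put $B\in\B$ into $\R$ in the following cases:
\begin{itemize}
\item $|B|<|T|/\rho$ and $\theta\le q_B/\nu$;
\item $|B|>|T|/\rho$ and $1-\theta\le q_B/\nu$;
\item $|B|=|T|/\rho$, $q_B\ge\nu/2$ and $v\in B$.
\end{itemize}
A splitting either has parts both smaller and larger than $|T|/\rho$, or has all parts of this size. In both cases it meets $\R$. Each $B$ lies in $\R$ with probability at most $q_B/\nu$.

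If $\rho\ge3$, then $\nu>1$ and some $q_B$ is positive, so \eqref{eq:gain} has positive expectation. The same is true if $\rho=2$ and $a\ge m-2$, because then $j=d-2\ge1$. Both contradict maximality. Finally, if $\rho=2$ and $a<m-2$, then all $m$-sets of $\K$ lie in $[d-1,n]$, and no two of them cover $[d-1,n]$. By Lemma~\ref{lem:frankl} there are at most $\binom{n-d+1}{m}$ of them, and \eqref{eq:f} again gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Suppose there are counterexamples $\F$ with $k\to\infty$. Then $rm\ge n$, $|\F|\ge|\A(k,d)|$ and $\F\not\cong\A(k,d)$. By part (i), $n<2k-d+2$, so we may assume $m/n\to q\in[1/r,1/2]$. In particular $s<r\le d-1$.

We first check that $p^{-s}<1+dq$. The sum in \eqref{eq:sum} is strictly increasing in $q$. If $s\ge2$, then by the minimality of $r$ it is at most $d$ at $q=1/s$, and our $q$ is smaller than $1/s$. If $s=1$, then $q=1/2$ and the sum is $2<d$.

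Shift the complex generated by the complements of the members of $\F$, and let $\G$ be its family of $m$-sets. Then
\begin{equation}\label{eq:dens}
|\G|\ge|\A(k,d)|=(p^d(1+dq)+o(1))\binom nm.
\end{equation}
Apply Lemma~\ref{lem:transfer}. In case (b), Lemma~\ref{lem:unshift} gives $\F\cong\A(k,d)$, a contradiction. So (a) holds, and
\begin{equation}\label{eq:a}
|\G|\le\binom{n-j}{m}+o(\beta)\binom nm=(p^j+o(1))\binom nm.
\end{equation}
If $1/q$ is not an integer, then $j=d-s$, and \eqref{eq:a} contradicts \eqref{eq:dens}. So $q=1/\sigma$ with $\sigma=s+1$, and $j=d-\sigma$.

Suppose $\sigma m\ge n$. No $\sigma$ members of $\G$ cover $[j+1,n]$, so by Lemma~\ref{lem:frankl} at most $\binom{n-j-1}{m}$ members avoid $[j]$. Thus $|\G|\le(p^{d-s}+o(1))\binom nm$, again contrary to \eqref{eq:dens}.

Hence $\sigma m<n$, so $\sigma<r$ and $p^{-\sigma}\le1+dq$. By \eqref{eq:dens} and \eqref{eq:a}, equality must hold, that is, $\sigma^{\sigma+1}=(\sigma+d)(\sigma-1)^\sigma$. This forces $\sigma=2$, $d=6$ and $j=4$. Put $h=2k-n-4$. Then $1\le h=o(m)$ and $\beta=O(h/m)$, while
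\[ \frac{|\A(k,6)|}{\binom{n-4}{m}}=\frac{(m+h)(m+h-1)(8m+h-2)}{(2m+h)(2m+h-1)(2m+h-2)}=1+\frac{5h+2}{8m}+O\Bigl(\frac{h^2}{m^2}\Bigr). \]
This contradicts the first inequality in \eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Let $n=\lfloor rk/(r-1)-C\sqrt k\rfloor$, $p=1-1/r$ and $j=d-r$. The $k$-sets of $\T(r,k+1)$ form a non-trivial $d$-wise intersecting family. Let $F$ be a uniformly random $k$-set containing $[j]$. Then $|[j+1,k+1]\setminus F|$ has mean $(k+1-j)/r-\Omega(C\sqrt k)$ and variance $O(k)$, with constants depending only on $d$. By Chebyshev's inequality, our family has size at least
\[ \bigl(p^{d-r}(1-O(C^{-2}))-o(1)\bigr)\binom nk. \]
Both $\A(k,d)$ and $\HM(k,d)$ have size at most $(p^d(1+d/r)+o(1))\binom nk$, and $p^{-r}>1+d/r$. So \eqref{eq:HM} fails once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
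The lower bound is given by $\A(k,d)$ and by the $k$-sets of $\T(s,k+1)$. For the upper bound, shift and apply Lemma~\ref{lem:transfer}, where now $j=d-s$. In case (a) the size is at most $(p^{d-s}+o(1))\binom nk$, and in case (b) it is at most $(M_d(p)+o(1))\binom nk$. If $1+dq>p^{-s}$, then extremal families must fall under (b). Moreover $(d-1)q\ge(s+1)q>1$, so $(d-1)m\ge n$ for large $n$. Lemma~\ref{lem:unshift} now shows that they are copies of $\A(k,d)$.
\end{proof}

\section{Concluding Remarks}

The set of $n$ for which \eqref{eq:HM} holds need not be an interval. For $d=7$, Theorem~\ref{thm:asymp} shows that \eqref{eq:HM} fails when $k/n$ tends to a limit slightly above $2/3$, but holds again when the limit lies between $0.68$ and $3/4$.

\medskip
If $q=\lambda/d$ with $\lambda>1$ fixed and $d\to\infty$, then $M_d(p)$ tends to $\max\{1+\lambda,e\}e^{-\lambda}$. This is the bound proved by Dance~\cite{D} for the probability that a sum of independent $[0,1]$-valued random variables with total mean $\lambda$ is at most $1$. His inequality corresponds to complexes defined by a single linear inequality, and it supported the form of Theorem~\ref{thm:measure}.

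\medskip
Our results leave some questions open. We have not determined the exact maximum when $p^{-s}>1+dq$, nor extended the stability theorem of~\cite{OV} beyond uniqueness. The proof of Theorem~\ref{thm:main}(ii) gives no explicit value of $k_0(d)$, and we expect that none is needed.

\begin{conj}
For all $3\le d<k$ and $n\ge rk/(r-1)$, every non-trivial $d$-wise intersecting family $\F\subset\binom{[n]}{k}$ satisfies \eqref{eq:HM}.
\end{conj}

Theorem~\ref{thm:main} proves this for $d\le5$, and for all but finitely many pairs $(n,k)$ for each $d\ge6$.

\end{document}
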